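\documentclass{llncs}

\usepackage{amsmath,amssymb,url}
\usepackage{tikz}

\providecommand{\keywords}[1]{\par\addvspace\baselineskip\noindent\textbf{Keywords:}\enspace#1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lw}[1]{\langle #1 \rangle}
\newcommand{\ul}{\underline}

\begin{document}

\title{Rule 54 is Turing Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2002, Wolfram asked whether the elementary cellular automaton Rule~54 is capable of universal computation. Its particles have been catalogued, and logical gates have been built from their collisions, but the question has remained open. We prove that Rule~54 is Turing universal, in the sense in which Cook proved this for Rule~110.
\keywords{cellular automaton, Rule 54, universality, undecidability}
\end{abstract}

\section{Introduction}

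An elementary cellular automaton updates an infinite row of bits, replacing each bit by a fixed function of itself and its two neighbors. There are only 256 such rules, so they cannot be designed to compute. To show that one of them is universal, one has to build a computer from the structures that it happens to have. Cook did this for Rule~110 \cite{Co04}. His initial configurations are periodic to the left and to the right of a finite central part, and halting is signaled by the appearance of a fixed word. Neary and Woods later made the simulation efficient \cite{NeWo06}.

Rule~54 flips a bit exactly when at least one of its neighbors is $1$. Wolfram singled it out as another candidate, and asked whether it is universal \cite[p.~697]{Wo02}. Its particles and a glider gun were described by Boccara, Nasser and Roger \cite{BoNaRo91}, and the interactions of the particles were studied further by Hanson and Crutchfield \cite{HaCr97} and Redeker \cite{Re17}. Mart\'inez, Adamatzky and McIntosh catalogued many collisions and built logical gates from them \cite{MaAdMc06,MaAdMc14}. These results have not led to a proof of universality; see also \cite{MaSeZe13}. Recently, Noronha emulated Rule~110 by a spatially periodic mixture of three elementary rules, one of which can be Rule~54 \cite{No26}. We show that Rule~54 is universal by itself.

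Our machine has three parts. In the middle is a glider gun, on the right a row of stationary particles, and on the left a periodic stream of gliders. The output of the gun pulls in the stationary particles one at a time, each in a time that depends linearly on its distance. Meanwhile, the stream drags the gun to the left at one of nine rates, so that the distance is multiplied by a rational number. The phase of the stream at the arrival of a particle selects the next rate.

Several ingredients come from earlier work. We compute with non-horizontal cuts through the spacetime diagram, a variant of Redeker's flexible time \cite{Re17}. Storing counters as prime exponents, and choosing multipliers by residues, goes back to Minsky \cite{Mi67} and Conway \cite{Co72}. Controlling a region by incoming particles, whose collisions are scheduled for all possible histories at once, is the method used for physical universality by Schaeffer \cite{Sc14} and by Salo and T\"orm\"a \cite{SaTo15}. The only results that we use without proof are Theorems~\ref{thm:Morita} and~\ref{thm:Chevalley} below. No step relies on computer experiments.

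\section{Definitions}

\emph{Rule 54} is the map $f : \{0,1\}^\Z \to \{0,1\}^\Z$ given by
\[ f(x)_i = x_i \oplus (x_{i-1} \vee x_{i+1}). \]
A word \emph{occurs in the orbit} of $x$ if it is a factor of $f^t(x)$ for some $t \in \N$. We write ${}^\infty w$ and $w^\infty$ for the left- and right-infinite repetitions of a word $w$. We call a cellular automaton \emph{Turing universal} if there are words $w, w', z$ and a computable map $e \mapsto v_e$ such that $z$ occurs in the orbit of ${}^\infty w \, v_e \, (w')^\infty$ if and only if a fixed universal Turing machine halts on input $e$.

A \emph{counter machine} has a finite state set $Q$ and configurations $(q, c_1, c_2) \in Q \times \N^2$. For each state, and each choice of which counters are zero, it has at most one \emph{instruction}. The instruction gives a new state and increments $\Delta_1, \Delta_2 \in \{-1,0,1\}$, and does not decrement a zero counter. The machine \emph{halts} when no instruction applies. It is \emph{reversible} if every configuration has at most one predecessor.

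\begin{theorem}[Morita \cite{Mo96}]
\label{thm:Morita}
For every Turing machine there is a reversible counter machine, and a computable map from inputs to its configurations, such that the counter machine halts if and only if the Turing machine does.
\end{theorem}

\begin{theorem}[Chevalley {\cite[Th\'eor\`eme 1]{Ch51}}]
\label{thm:Chevalley}
Let $\Gamma$ be a finitely generated subgroup of $\mathbb{Q}^*$, and let $a, b$ be positive integers. There is a positive integer $m_0$ coprime to $b$ such that every element of $\Gamma$ congruent to $1$ modulo $m_0$ is the $a$th power of an element of $\Gamma$.
\end{theorem}

\section{The Rewriting System}

Fix a configuration $x$, and let $\xi(i,t) = f^t(x)_i$ be its spacetime diagram, with time drawn upward. A \emph{path} is a function $\tau : \Z \to \N$ with $|\tau(i+1) - \tau(i)| \leq 1$. We write it, from left to right, as a bi-infinite word in the letters $u$ (up), $d$ (down) and $h$ (horizontal).

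\begin{definition}
A path $\tau$ is \emph{valid} if
\begin{enumerate}
\item $\xi(i, \tau(i)) = 1$ for all $i$,
\item $\xi(j, \tau(i)) = 0$ whenever $|i-j| = 1$ and $\tau(j) = \tau(i)+1$, and
\item no $1$ strictly below the path belongs to a horizontal run $1^9$.
\end{enumerate}
\end{definition}

Define the \emph{arches} $A_{2m-1} = u^m d^m$ and $A_{2m} = u^m h d^m$. Our rewriting rules are
\begin{equation}
\label{eq:Rules}
du \to hh, \qquad d h^{k-1} u \to A_k \quad (2 \leq k \leq 8).
\end{equation}
A rule raises a segment of the path and keeps its endpoints fixed. We extend $\to$ to the least reflexive and transitive relation on paths that contains all applications of the rules and is closed under limits. The latter means that if $\tau_0 \to \tau_1 \to \cdots$ converge pointwise to a path $\tau$, then $\tau_0 \to \tau$.

\begin{lemma}
\label{lem:Valid}
If $\tau$ is valid and $\tau \to \tau'$, then $\tau'$ is valid. If $x$ has infinitely many $1$s in both directions, then joining the ends of each factor $1 0^k 1$ of $x$ by the arch $A_k$ gives a valid path.
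\end{lemma}

\begin{proof}
Above the zeros of a word $1 0^k 1$, the next row contains $1 0^{k-2} 1$ if $k \geq 2$, and $1$ if $k = 1$. By induction, the arch $A_k$ over this word satisfies conditions 1 and 2, and encloses only zeros. This proves the second claim.

A factor $du$ of a valid path lies on a word $010$, above which the next row contains $111$. A factor $d h^{k-1} u$ with $k \geq 2$ lies on $0 1^k 0$, above which the next row contains $1 0^k 1$. Thus both rules preserve conditions 1 and 2, and the only $1$s that they leave behind form a maximal run of length at most $8$. Validity is also preserved under limits. \qed
\end{proof}

We abbreviate $U = uu$ and $D = dd$. We mostly use the following consequences of \eqref{eq:Rules}:
\begin{gather}
DU \to UD, \qquad D\,ud\,U \to U\,ud\,D, \label{eq:Commute} \\
d (du)^i h (du)^j u \to u^m h d^m \qquad (m = i+j+1 \leq 4). \label{eq:Fire}
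\end{gather}
The \emph{mirror image} of a word is obtained by reversing it and exchanging $u$ and $d$. The rules are invariant under mirroring.

\section{The Core and Its Surroundings}

Our paths consist of a left-infinite word, a finite \emph{core} containing two letters $h$, and a right-infinite word. The cores are listed below, together with $uK$ and $uG_4$. The second column is the mirror image of the first.
\begin{align*}
G_1 &= h\,dddu\,hd & G_6 &= uh\,duuu\,h \\
G_2 &= h\,ddu\,hd & G_7 &= uh\,duu\,h \\
G_3 &= uh\,duu\,hd & G_8 &= uh\,ddu\,hd \\
G_4 &= uh\,uudd\,h & G_9 &= h\,uudd\,hd \\
G_5 &= h\,ddudu\,hd & G_{10} &= uh\,duduu\,h \\
S &= uh\,duuu\,hd & S' &= uh\,dddu\,hd \\
K &= h\,uuuu\,h
\end{align*}
Informally, $G_1, \ldots, G_{10}$ and $K$ are phases of a glider gun, and in $S$ and $S'$ the gun is switched off.

\begin{lemma}
\label{lem:Reactions}
The following \emph{reactions} hold.
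\[
\begin{array}{rl@{\qquad}rl}
\mathrm{1:} & D\,G_1\,U \to dU\,G_2\,D & \mathrm{6:} & D\,G_6\,U \to U\,G_7\,Du \\
\mathrm{2:} & D\,G_2\,U \to d\,G_3\,D & \mathrm{7:} & D\,G_7\,U \to U\,G_8\,u \\
\mathrm{3:} & D\,G_3\,U \to U\,G_4\,D & \mathrm{8:} & D\,G_8\,U \to U\,G_9\,D \\
\mathrm{4:} & D\,G_4\,U \to U\,G_5\,u & \mathrm{9:} & D\,G_9\,U \to d\,G_{10}\,D \\
\mathrm{5a:} & G_5\,U \to K\,DD & \mathrm{10:} & D\,G_{10}\,U \to UU\,G_1\,u \\
\mathrm{5b:} & D\,K \to d\,G_6 & \mathrm{11:} & D\,uK\,U \to U\,K\,Du \\
\mathrm{12a:} & S'\,U \to S\,D & \mathrm{12b:} & D\,S \to U\,S' \\
\mathrm{13:} & D\,uG_4\,U \to U\,h^{10}
\end{array}
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:Commute} and \eqref{eq:Fire} to the underlined factors.
{\small
\[
\begin{array}{rl}
\mathrm{1:} & ddhd\,\ul{dduhduu} \to d\,\ul{dhduu}\,uhddd \to duu\,hdduhd\,dd \\
\mathrm{2:} & ddh\,\ul{dduhduu} \to d\,\ul{dhu}\,uuhddd \to d\,uhduuhd\,dd \\
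\mathrm{3:} & \ul{dduhduu}\,hduu \to uuuhdd\,\ul{dhduu} \to uuuh\,\ul{dduu}\,hdd \to uu\,uhuuddh\,dd \\
\mathrm{4:} & \ul{dduhu}\,ud\,\ul{dhu}\,u \to uu\,hdduduhd\,u \\
\mathrm{5a:} & h\,\ul{dduduhduu} \to huuuuh\,dddd \\
\mathrm{5b:} & d\,\ul{dhu}\,uuuh \to d\,uhduuuh \\
\mathrm{11:} & \ul{dduhu}\,uuuhuu \to uuh\,\ul{dduu}\,uhuu \to uuhuu\,\ul{dduhu}\,u \to uu\,huuuuh\,ddu \\
\mathrm{12a:} & uhd\,\ul{dduhduu} \to uhduuuhd\,dd \\
\mathrm{13:} & \ul{dduu}\,huuddhuu \to uud\,\ul{dhu}\,ud\,\ul{dhu}\,u \to uu\,du\,h\,du\,du\,h\,du
\end{array}
\]}
In the last line we finish with $du \to hh$. Reactions 6--9 and 12b are the mirror images of 1--4 and 12a. Reaction 10 is the mirror image of 5a followed by 5b. \qed
\end{proof}

A \emph{stream} is a binary sequence $s = s_1 s_2 \cdots$ in which both bits occur infinitely often. Its bitwise complement is $\bar s$. Our left and right words are
\[ \lw{s} = \cdots D u^{s_2 \oplus s_3} D u^{s_1 \oplus s_2} D u^{s_1}, \qquad [r,n] = u^r d \, U^n (u^5 d)^\infty \quad (r, n \in \N). \]

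\begin{lemma}
\label{lem:Sides}
Let $s$ be a stream, and let $s^-$ be obtained from it by changing its first $1$ to $0$. Then
\begin{equation}
\label{eq:Left}
\lw{0s} = \lw{s} D, \quad \lw{1s} = \lw{0 \bar s} u, \quad \lw{s} U \to \lw{s}, \quad \lw{s} d U \to \lw{s^-} d.
\end{equation}
On the right, we have $U[r,n] = [r+2,n]$, $u[r,n] = [r+1,n]$ and
\begin{equation}
\label{eq:Right}
[0,n] = d\,[2n+5, 0], \qquad
D[r,n] \to \begin{cases} [r+2, n] & \text{if $r$ is odd,} \\ [r, n+1] & \text{if $r$ is even.} \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The equalities follow from the definitions. Since $uU = Uu$ and $DU \to UD$, a factor $U$ can be moved through $\lw{s}$ to infinity, which gives $\lw{s} U \to \lw{s}$. If $s = 0^k 1 t$, then
\[ \lw{s} d U = \lw{\bar t} D\,ud\,D^k U \to \lw{\bar t} D\,ud\,U D^k \to \lw{\bar t} U\,ud\,D^{k+1} \to \lw{\bar t} u D^{k+1} d. \]
The word $\lw{\bar t} u$ is either $\lw{t}$ or $\lw{t} U$, so this rewrites to $\lw{0^{k+1} t} d$.

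Let $W$ be a right-infinite product of the words $U$ and $udU$. Moving a factor $D$ through it by \eqref{eq:Commute} gives $DW \to UW$. For odd $r$ we apply this to $W = [r,n]$. For even $r$ we first move $D$ past $u^r d$, and then apply it to $W = U^n (u^5 d)^\infty$. \qed
\end{proof}

We say that a reaction first \emph{takes} the factors $D$ and $U$ on its left hand side from the surroundings. It then \emph{puts} factors $d, U$ on the left and $u, D$ on the right, starting from the outermost ones. A \emph{tick} is reaction 12a followed by 12b.

The core can also absorb a single letter. In a \emph{flip} it absorbs a $u$ from the left, by the second equality of \eqref{eq:Left}. In an \emph{interrupt} it absorbs a $d$ from the right, by the equality in \eqref{eq:Right}. Flips turn $K$ and $G_4$ into $uK$ and $uG_4$. The other cases that we need are
\[ uG_1 = S', \quad uS' = U G_1, \quad uG_8 = U G_2, \qquad S d = G_6 D, \quad G_6 d = S, \]
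where a leftover $U$ or $D$ is put on its side.

A \emph{history} is a sequence of reactions, flips and interrupts with matching cores. It requires a sequence of operations from the left word, and another from the right word. If both words can perform their operations, using Lemma~\ref{lem:Sides} after each put, then the whole path rewrites according to the history. Thus we can study the two sides separately.

\section{The Steering Lemma}

We now give a geometric condition for a stream to perform the left operations of a history.

\begin{definition}
Consider only the operations of a history on the left.
\begin{itemize}
\item The history is \emph{blocked} when it has put an odd number of letters $d$. Each $U$ put while it is blocked creates one unit of \emph{debt}.
\item The first take after an unblocking $d$ is \emph{void}. All other takes are \emph{steps}.
\item If there is debt, a step pays one unit of it and has \emph{relative bit} $1$. Otherwise its relative bit is $0$.
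\item The \emph{level} $\ell \in \{0,1\}$ is the parity of the number of flips so far. The \emph{bit} of a step is its relative bit plus its level, modulo $2$.
\item The history is \emph{clean} when it is not blocked, has no debt, and is not waiting for a void take. It is \emph{proper} if it is clean at each flip, and each flip is followed by a step before any further flip.
\end{itemize}
\end{definition}

The sequence of steps, with their bits and levels, is the \emph{route} of the history. We draw routes in a plane with coordinates $(i,y)$, called \emph{index} and \emph{height}. A step with bit $b$ goes from $(i,y)$ to $(i+1, y+b)$. A stream $s$ is drawn in the same way from the origin, so its height at index $i$ is $y_s(i) = s_1 + \cdots + s_i$. We say that $s$ \emph{supports} a route if, for each step ending at a point $(i,y)$,
\[ y_s(i) \leq y \text{ if the step has level } 0, \qquad y_s(i) \geq y \text{ if it has level } 1. \]

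\begin{lemma}[Steering Lemma]
\label{lem:Steering}
If $s$ supports the route of a proper history, drawn from the origin, then $\lw{s}$ can perform the left operations of the history.
\end{lemma}

\begin{proof}
Suppose that at the start, or just after a flip, the route is on the stream at index $i$ and level $\ell$, and the left word is $\lw{t}$ with $t_j = s_{i+j} \oplus \ell$. We show that the operations up to the next flip can be performed, and that the same situation holds after it.

Suppose that $j$ further steps have been made and $E$ units of debt created. We claim that $t$ has at most $E$ ones among its first $j$ bits, and that the left word is $\lw{0^a t'} d^b$. Here $t'$ is obtained from $t$ by changing the first $E$ ones to zeros and deleting the first $j$ bits. The exponent $a$ is $1$ if a void take is pending, $b$ is $1$ if the history is blocked, and otherwise they are $0$.

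By \eqref{eq:Left} and $dd = D$, puts and void takes preserve the claim. Step $j+1$ is possible, and preserves the claim, if $t_1 + \cdots + t_{j+1} \leq E$. By the support condition, this sum is at most the sum of the first $j+1$ relative bits, which is at most $E$.

At the next flip the history is clean, so $a = b = 0$ and the first $j$ relative bits sum to $E$. The following step has level and bit $1-\ell$. The support condition for it says that $t_1 + \cdots + t_{j+1} \geq E+1$. Hence $t_1 + \cdots + t_j = E$ and $t_{j+1} = 1$. Thus the route is on the stream, and $t' = t_{j+1} t_{j+2} \cdots$ begins with $1$. By \eqref{eq:Left} the flip is possible, and it complements $t'$. \qed
\end{proof}

The point is that one stream can support many routes, provided that those at level $1$ stay below it and those at level $0$ stay above it.

\section{Manipulating the Core}

\subsection{Moves}

We build histories from the five \emph{moves} of Table~\ref{tab:Moves}. The three \emph{track moves} lead from $G_1$ to $G_1$, and the two \emph{flight moves} from $G_8$ to $G_8$. The parameter $k \geq 1$ is the \emph{size} of a slide or a ride. The endpoints of moves on a route are its \emph{base points}.

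\begin{table}[ht]
\centering
\caption{The moves, started at level $0$. At level $1$, all bits are complemented. In a ride, the middle block has $k$ alternating bits, and $v = 00111$ for even $k$ and $v = 11000$ for odd $k$. The puts on the right are listed in order of time.}
\label{tab:Moves}
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|l|}
\hline
Move & History & Bits & Puts on the right \\
\hline \hline
cycle & 1--10 & $01000111$ & $D^3 u D^2 u D u D^2 u$ \\
slide & flip, $k$ ticks, flip, 1--10 & $1^k\,01000111$ & $D^{k+3} u D^2 u D u D^2 u$ \\
ride & 1--5a, (flip, 11)$^k$, 5b--10 & $010\,(101\cdots)\,v$ & $D^3 u D^2 (uD)^{k+1} u D^2 u$ \\
\hline
glide & 8--10, 1--7 & $00011110$ & $D^2 u D^3 u D^2 u D u$ \\
crossing & flip, 2--7 & $11001$ & $D^2 u D^2 u D u$ \\
\hline
\end{tabular}}
\end{table}

The bits are read from Lemma~\ref{lem:Reactions}. Starting clean, the relative bits are as follows, where $*$ marks a void take:
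\[
\begin{array}{l@{\quad}l@{\quad}l}
\text{cycle} & (1,2,3,4,\mathrm{5b},6,7,8,9,10): & 0,1,*,0,0,0,1,1,1,*, \\
\text{glide} & (8,9,10,1,2,3,4,\mathrm{5b},6,7): & 0,0,0,1,*,1,1,1,*,0, \\
\text{crossing} & (2,3,4,\mathrm{5b},6,7): & 0,0,1,1,*,0.
\end{array}
\]
All three end clean, and a cycle is also clean at $G_4$ and at $K$. A tick or reaction 11, started clean, makes one step of relative bit $0$ and ends clean. In particular, histories made of moves are proper.

For the right word $[r,n]$, we first compute formally with Lemma~\ref{lem:Sides}. The operations can really be performed if $r$ never becomes negative, and $r = 0$ at every interrupt.

\begin{lemma}
\label{lem:Moves}
If $r \equiv \ell \pmod 2$ before a move, then this also holds after it. The changes of $r$, $n$, the height $y$ and the level $\ell$ satisfy
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{cycle, slide, glide:} & \Delta(r+2n) = 0, & \Delta n = \Delta y, \\
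\text{ride of size $k$:} & \Delta(r+2n) = k, & \Delta n = \Delta y + 2 \Delta \ell, \\
\text{crossing:} & \Delta(r+2n) = 1, & \Delta n = \Delta y.
\end{array}
\]
Every move decreases $r$, and during the move, $r$ is never more than $23$ below its final value.
\end{lemma}

\begin{proof}
A take changes $r+2n$ by $-2$, a put $u$ by $1$, and a put $D$ by $2$. There are $10$ takes in a cycle or a glide, $10+k$ in a slide or a ride, and $6$ in a crossing. With Table~\ref{tab:Moves}, this gives $\Delta(r+2n)$ and the claim on parity.

If the move starts at level $0$, then $\Delta n$ counts the puts $D$ that are preceded by an even number of puts $u$. This is $4$ for a cycle or a glide, $k+4$ for a slide, and $3$ for a crossing. For a ride it is $4 + k/2$ if $k$ is even, and $5 + (k+1)/2$ if $k$ is odd. These values agree with the claim. At level $1$, the other puts $D$ are counted and the bits are complemented. Each move has as many puts $D$ as steps, so the claim holds here too. In each case $\Delta r < 0$.

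Outside ticks and reaction 11, the puts of a move raise $r$ by at most $20$ in total. A tick does not raise $r$, and successive reactions 11 change it alternately by $1$ and $-1$. Hence any final part of a block of ticks or of reactions 11 raises $r$ by at most $3$. \qed
\end{proof}

\subsection{Measuring the Distance}

The number $r+2n$ is essentially the distance from the core to the untouched periodic part of the right word. The next lemma converts this distance into height.

\begin{definition}
A \emph{round} starts clean, with core $S'$, at level $0$ and some height $y_0$. It has five stages.
\begin{enumerate}
\item A flip, and then track moves that end at level $0$ and some height $y_1$. Let $c$ be the total size of their rides.
\item A flip, $18$ ticks, reaction 12a, an interrupt, and reactions 6 and 7. This makes $20$ steps of level $1$ and bit $1$.
\item Flight moves that end at some height $y_2 - 4$. Exactly $25$ of them are crossings, and the last two are glides.
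\item Reactions 8--10 and 1--5b, an interrupt, and reaction 12b, whose take is void. This makes the first seven steps $0001111$ of a glide at level $0$.
\item Any number of ticks. They make steps of level $0$ at the constant height $y_2$.
\end{enumerate}
\end{definition}

A round is proper, and it ends clean with core $S'$ at level $0$.

\begin{lemma}
\label{lem:Round}
Suppose that $L$ is odd, and that a round satisfies
\begin{equation}
\label{eq:Round}
L + c = 2(y_1 - y_0) + 34 = 2(y_2 - y_1) - 70.
\end{equation}
Then $[L,0]$ can perform its right operations, and becomes $[L+c+37, 0]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Moves}, stage 1 ends with $r+2n = L+c$ and $n = y_1 - y_0 - 2$. Thus it ends with $r = 38$, and $r$ is positive throughout.

In stage 2, reaction 12a occurs $19$ times, which brings $r$ to $0$ exactly at the interrupt. The interrupt gives $[L+c+5, 0]$, and its leftover $D$ turns this into $[L+c+7, 0]$. After reactions 6 and 7 we have $[L+c+5, 1]$, at level $1$ and height $y_1 + 20$.

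Stage 3 therefore ends with $r+2n = L+c+32$ and $n = y_2 - y_1 - 23$, so that $r = 8$. Its last two glides start with $r = 24$ and $r = 16$, and before them $r$ is positive by Lemma~\ref{lem:Moves}. If a glide at level $0$ starts with the value $r$, then the values just before its ten takes are
\[ r, \ r-2, \ r-4, \ r-5, \ r-5, \ r-5, \ r-5, \ r-6, \ r-8, \ r-7. \]
So the last two glides are possible. In stage 4 the first eight takes are possible, and we reach $G_6$ with $r = 0$ and $2n = L+c+32$. The interrupt gives $[L+c+37, 0]$. As $L+c+37$ is odd, ticks do not change this word. \qed
\end{proof}

\subsection{Scheduling the Moves}

We now construct pieces of a stream that support nine routes at once, each with its own rate of riding. The \emph{altitude} of a point $(i,y)$ is $2y-i$.

\begin{lemma}
\label{lem:Frames}
Let $\varphi_0, \ldots, \varphi_8$ be positive rationals with sum less than $1$. There are multiples $H, \eta$ of $4$ with $H > \eta + 1000$, and binary words $\mathrm{Enter}_\sigma$, $\mathrm{Exit}_\sigma$ $(0 \leq \sigma \leq 8)$ and $\mathrm{Halt}$, called \emph{frames}, with the following properties.
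\begin{enumerate}
\item Each frame has length $2H+800$, contains $H$ ones, and stays below altitude $700$.
\item Each frame supports nine routes made of track moves, called \emph{tracks}. Track $\sigma$ starts at index $0$ and altitude $80\sigma$, and ends at index $2H+800$ and altitude $80\sigma - 800$. It starts and ends at level $0$, and its rides have total size $2H\varphi_\sigma$.
\item In $\mathrm{Enter}_\sigma$, track $\sigma$ makes a slide from level $1$ at height $\eta+26$, and its earlier rides have total size $37$. The second flip of this slide is at a point of the frame, called the \emph{entry point}.
\item In $\mathrm{Exit}_\sigma$, track $\sigma$ has a base point at height $\eta$ before any ride or slide. The frame supports a route from this point that makes $20$ steps of level $1$ and bit $1$, and then flight moves forever. Exactly $25$ of them are crossings, all within the frame.
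\item The frame $\mathrm{Halt}$ has a point of height $\eta+26$, also called the entry point, that is followed by the bits $100$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a frame and its routes together, from left to right. The route in property 4 is called the \emph{flight}. Unless told otherwise, tracks make cycles and the flight makes glides.

At base points, define the \emph{nominal altitude} as the altitude plus $\ell$ for a track, and the altitude minus $\ell$ for the flight. By Table~\ref{tab:Moves}, only slides change it. A slide of size $k$ raises it by $k$ at level $0$, and lowers it by $k$ at level $1$. Outside the ticks of slides, a route stays within $4$ of its nominal altitude. The nominal altitudes of distinct routes will differ by at least $20$, except while one slides past another.

Normally the frame copies the bits of one \emph{active} route. All routes below it are then at level $1$, and all routes above it at level $0$. So all routes are supported, and the active one may make any moves that keep it away from its neighbors. Initially, track $0$ is active. We use two further operations.

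\paragraph{Handover.}
To activate the next route above, bring the active route to level $1$, by a ride of size $1$ or a crossing if necessary. Then append $1$s to the frame until it meets the next route, and follow that route to a base point. Meanwhile the frame is between the two routes, so both are supported. Symmetrically, to activate the next route below, bring the active one to level $0$ and append $0$s.

\paragraph{Passing.}
Suppose that the active route is a track, and that the flight is the next route below it. We can then let the track slide down past the flight. The heights of the future base points of each route run through a residue class modulo $4$. Increasing the size of a ride by $2$ adds $1$ to its height gain. So after one ride of size at most $8$, the track is at level $1$, at a base point with the same height as some later base point $p$ of the flight. Start the slide there, and let the flight make a crossing at $p$. The frame runs through $p$ at constant height. It is therefore weakly above the flight before $p$, and weakly below it after $p$, as required.

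\medskip
Fix a multiple $\eta$ of $4$ so large that handovers can activate any track before its height reaches $\eta$. When a track is first activated in this way, it is at level $0$, and its base points have heights divisible by $4$. Each frame is built in three parts.

The first part depends on the frame.
\begin{itemize}
\item In $\mathrm{Enter}_\sigma$, activate track $\sigma$ and make a ride of size $37$, which gains height $22$. Make cycles until the height is $\eta+26$, and then a slide of size $20$.
\item In $\mathrm{Exit}_\sigma$, activate track $\sigma$, make cycles until the height is $\eta$, and then a slide of size $40$. The flight shares the first $20$ steps of this slide. It then continues below the frame, at level $1$ and nominal altitude $80\sigma + 19$.
\item In $\mathrm{Halt}$, follow track $0$ until the height is $\eta+26$. Append $0^{20} 100$, and then $1$s until the frame meets track $0$ again. The frame stays weakly below the track, which is at level $0$.
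\end{itemize}

In the second part, hand over down to track $0$. Then activate the tracks from the bottom up, and let track $\sigma$ slide from level $1$ down to nominal altitude $80\sigma - 800$. It passes the flight if it is above it. By the end of this part, the flight has made at most $3 + 2 \cdot 8 = 19$ crossings, and is above all tracks. Nothing so far depends on $H$.

In the third part, activate the flight if there is one, and let it cross until it has made $25$ crossings. It is then at level $0$. Next activate the tracks from the top down. Track $\sigma$ makes one ride that brings its total ride size to $2H\varphi_\sigma$. We choose $H$ so that all these numbers are multiples of $8$. In particular, the ride leaves the track at level $0$, and the next handover needs no further ride.

The length used so far is at most $2H \sum_\sigma \varphi_\sigma$ plus a constant. For large $H$ this is less than $2H$, and we let the frame follow track $0$ up to index $2H+800$. The slides of each track have total size $800$ or $880$, and a slide or ride of size $k$ has $k+8$ steps. So every track has a base point at index $2H+800$, with the required altitude. The frame ends at altitude $-800$, and thus contains $H$ ones. Its altitude never exceeds $684$. \qed
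\end{proof}

\subsection{Computing with Three Multipliers}

The condition $\sum_\sigma \varphi_\sigma < 1$ limits the number and the size of the multipliers that we can use. We take
\[ \nu_1 = \frac{9}{8}, \qquad \nu_2 = \frac{64}{57}, \qquad \nu_3 = \frac{19^3}{3 \cdot 2^{11}} = \frac{6859}{6144}, \]
and write $\nu^z = \nu_1^{z_1} \nu_2^{z_2} \nu_3^{z_3}$ for $z \in \Z^3$. We have
\[ 2 = \nu_1^2 \nu_2^3 \nu_3, \qquad 9 = 2^3 \nu_1, \qquad 361 = 2^9 \nu_1^{-1} \nu_2^{-2}. \]
Hence the $\nu_i$ freely generate an abelian group $\Gamma$. It contains the group generated by $2$, $9$ and $361$, which in turn contains all squares of elements of $\Gamma$.

\begin{lemma}
\label{lem:Arithmetic}
Let $\M$ be a reversible counter machine. To each configuration we can assign a sequence $X_0, X_1, \ldots$, with $X_0$ computable from the configuration, that is finite if and only if $\M$ halts from it. With $X_{-1} = X_0/\nu_3$, these sequences have the following properties.
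\begin{enumerate}
\item Each $X_t$ is a positive multiple of $4$ with no prime factors other than $2$, $3$ and $19$. Each ratio $X_{t+1}/X_t$ is one of the $\nu_i$.
\item There is an $m$ such that, over all the sequences and all $t \geq 0$, the residue of $X_t$ modulo $m$ determines $X_t/X_{t-1}$, whether $X_t$ is the last term, and $X_{t+1}/X_t$ if it is not.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q = \{0, \ldots, |Q|-1\}$. Choose $P$ so large that each instruction can be given its own set of $40$ \emph{private} numbers in $[|Q|, P-1]$. For a configuration $(q,c_1,c_2)$ and $j \in \Z$, define the \emph{code}
\[ B(q,c_1,c_2,j) = 114^{600P} \, \nu^{(q,q,q)} \, (2^j \, 9^{c_1} 361^{c_2})^P. \]
The map $B$ is injective. We identify the number $114^{600P} \nu^z$ with the point $z \in \Z^3$. Then a code with state $q$ is congruent to $(q,q,q)$ modulo $P$.

\paragraph{Walks.}
Consider an instruction from $q$ to $q'$ with increments $\Delta_1, \Delta_2$, and put
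\[ z = (24 + \Delta_1 - \Delta_2, \ 36 - 2\Delta_2, \ 12), \quad \text{so that} \quad \nu^z = 2^{12 - 3\Delta_1 - 9\Delta_2} \, 9^{\Delta_1} 361^{\Delta_2}. \]
For $i = 1, 2, 3$, form a list that consists of $q$, the private numbers of the instruction, and $q'$. Order the private numbers so that the list has exactly $z_i$ descents. This is possible since $1 \leq z_i \leq 40$.

The \emph{template} of the instruction is the following lattice path from $(q,q,q)$. The coordinates $1, 2, 3, 1, 2, 3, \ldots$ take turns, $41$ turns each. In its turn, a coordinate increases by unit steps until it is congruent modulo $P$ to the next entry of its list. Each turn gives a \emph{segment} of positive length less than $P$. The template lies in $[0, 40P]^3$ and ends at $(q',q',q') + Pz$.

If the instruction applies to $(q,c_1,c_2)$, we call the translate of the template that starts at $B(q,c_1,c_2,j)$ a \emph{walk}. It ends at a code $B(q', c_1+\Delta_1, c_2+\Delta_2, j')$ with $j' \geq j$. The sequence of a configuration starts at its code with $j = 0$, and runs through the lattice points of the successive walks. On templates, the exponents of $2$, $3$ and $19$ in $\nu^z$ are at most $560P$ in absolute value, which gives property 1. Note that a code is always reached by the multiplier $\nu_3$, and is left by $\nu_1$ if it is left at all.

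\paragraph{Disjointness.}
We claim that two distinct walks can only meet at a point where one ends and the other starts. Let $X$ lie on a segment of each of two walks. Some coordinate is constant on both segments. Suppose first that its residue modulo $P$ is private. This determines the instruction, and two consecutive segments of its template. The union of these two segments is mapped injectively to $(\Z/P\Z)^3$. So $X$ has the same position in both walks, and they are equal.

Otherwise the residue is a state $q$, and each segment is among the first two or the last two of its walk. In the former case $X = B + (a_1, a_2, 0)$, where $B$ is the start of the walk, and $a_1 = 0$ only if $X = B$. In the latter case $X = B - (0, a_2, a_3)$, where $B$ is the end of the walk, and $a_3 = 0$ only if $X = B$. In both cases $B \equiv (q,q,q)$ and $0 \leq a_i < P$.

If the two walks fall under the same case, they have the same $a_i$, and thus the same start or the same end. They are then equal, since $\M$ is deterministic and reversible. If they fall under different cases, comparing residues gives $a_1 = 0$ for one and $a_3 = 0$ for the other. This proves the claim.

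\paragraph{The modulus.}
Take $m_0$ from Theorem~\ref{thm:Chevalley} with $a = 2P$ and $b = 114$, and let $m = m_0 \cdot 57^{2000P}$. Let $X \equiv X' \pmod m$ be terms of any two of the sequences. Then
\[ X'/X = (2^j \, 9^{k_1} 361^{k_2})^P \]
for some integers $j, k_1, k_2$. If $k_1 \neq 0$, then both $X$ and $X'$ are divisible by $3^{2000P}$. If $k_2 \neq 0$, then both are divisible by $19^{2000P}$.

Suppose that $X$ is a code of $(q,c_1,c_2)$, or an inner point of a walk from such a code. By the bound on exponents, $k_i \neq 0$ implies that both $c_i$ and $c_i + k_i$ are positive. So the same instruction, if any, applies to $(q,c_1,c_2)$ and to $(q, c_1+k_1, c_2+k_2)$. If $X$ is a code, then $X'$ is a code of the latter configuration, and property 2 follows. Otherwise, multiplying the walk of $X$ by $X'/X$ gives a walk with the inner point $X'$. By disjointness, it is the only walk through $X'$, and again property 2 follows. \qed
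\end{proof}

\section{Turing Universality}

We can now prove the main result.

\begin{theorem}
\label{thm:Main}
Rule~54 is Turing universal. More precisely, for every reversible counter machine $\M$ there is a word $w_\M \in \{0001, 0111\}^+$ with the following property. From a configuration of $\M$, one can compute a cyclic shift $w$ of $w_\M$ and a number $k$ such that $1^9$ occurs in the orbit of
\begin{equation}
\label{eq:Initial}
x = {}^\infty w \; 0001 \, 001 \, 0000001 \; (0001)^k \, (000101)^\infty
\end{equation}
if and only if $\M$ halts from that configuration.
\end{theorem}

\begin{proof}
The first claim follows from the second and Theorem~\ref{thm:Morita}, since ${}^\infty w$ is ${}^\infty w_\M$ followed by a finite word. For the second, take the sequences and the modulus $m$ of Lemma~\ref{lem:Arithmetic}, and put
\[ N_t = (X_t - X_{t-1})/2, \qquad Y_t = (X_t + X_{t+1})/2. \]
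The core will make one round for each term of the sequence. It follows a track from frame number $X_t$ to frame number $Y_t$, leaves the stream there, and returns to it in frame number $X_{t+1}$. See Figure~\ref{fig:Round}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.95,yscale=.7]
\fill[black!15] (0,4) -- (11,0) -- (11,-1) -- (0,3) -- cycle;
\draw[thick] (.5,3.32) -- (5,1.68) -- (9,1.68) -- (10,-.14);
\foreach \x/\y in {.5/3.32, 5/1.68, 9/1.68, 10/-.14}
  \node[fill,circle,inner sep=1.3pt] at (\x,\y) {};
\node at (.7,2.1) {frame $X_t$};
\node at (4.7,.6) {frame $Y_t$};
\node at (9.3,-1.2) {frame $X_{t+1}$};
\node at (2.9,3.45) {track};
\node at (5.6,2.55) {interrupt};
\node at (7.2,2) {flight};
\node at (9.3,2.15) {interrupt};
\node at (10.1,.95) {ticks};
\end{tikzpicture}
\caption{The route of one round, with index increasing to the right and altitude upward. The stream and the nine tracks stay in the gray band.}
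\label{fig:Round}
\end{figure}

\paragraph{The Rates.}
We index the nine tracks by the pairs $\sigma = (i,j) \in \{1,2,3\}^2$, in any order, and set
\[ \varphi_{(i,j)} = 1 - \frac{1 - 1/\nu_i}{\nu_j - 1}. \]
The numbers $1 - 1/\nu_i$ are $\frac19, \frac{7}{64}, \frac{715}{6859}$, and the numbers $1/(\nu_j - 1)$ are $8, \frac{57}{7}, \frac{6144}{715}$. The largest product is $\frac{6144}{6435}$, so all rates are positive. Their sum is less than $9 - 0.324 \cdot 24.7 < 1$. Let $H$, $\eta$ and the frames be given by Lemma~\ref{lem:Frames}. If $X_t = \nu_i X_{t-1}$ and $X_{t+1} = \nu_j X_t$, we write $\sigma_t = (i,j)$, and then
\begin{equation}
\label{eq:Rate}
\varphi_{\sigma_t} N_{t+1} = N_{t+1} - N_t.
\end{equation}

\paragraph{The Stream.}
Let $m' = m \cdot 17 \cdot 121 \cdot 13003$. We assign a frame to each residue modulo $m'$, considering the sequences of all configurations of $\M$. The residue of a last term $X_t$ gets $\mathrm{Halt}$. For any other term with $t \geq 0$, the residue of $X_t$ gets $\mathrm{Enter}_{\sigma_t}$ and that of $Y_t$ gets $\mathrm{Exit}_{\sigma_t}$. The remaining residues get arbitrary frames.

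We check that this is consistent. For $j = 1, 2, 3$, the ratio $Y_t/X_t = (1+\nu_j)/2$ is $\frac{17}{16}$, $\frac{121}{114}$ or $\frac{13003}{12288}$. The three numerators are coprime to each other and to $114$. So $X_t$ is divisible by none of them, and $Y_t$ only by the $j$th. Thus no $X_t$ is congruent to any $Y_{t'}$. Moreover, the residue of $Y_t$ determines $j$, and then also $X_t$ modulo $m$. Consistency now follows from Lemma~\ref{lem:Arithmetic}.

Concatenate the frames assigned to $0, 1, 2, \ldots$ into a periodic stream. Frame number $Z$ starts at height $ZH$ and altitude $-800Z$. The tracks of the frames join into nine infinite supported routes.

\paragraph{The Initial Configuration.}
Now fix a configuration of $\M$ and its sequence. Let $s$ be the part of the stream after the entry point of frame $X_0$. Let $b_0 = 0001$ and $b_1 = 0111$, and define $x$ by \eqref{eq:Initial} with
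\[ {}^\infty w = \cdots b_{s_3} b_{s_2} b_{s_1}, \qquad k = N_0 H/2 + 3. \]
As $s$ is a shift of a fixed periodic sequence, $w$ is a cyclic shift of a fixed word $w_\M$. Both $w$ and $k$ are computable from $X_0$.

By Lemma~\ref{lem:Valid}, we have the valid path
\[ \cdots p_{s_2} p_{s_1} \; UD \; S D \; (UD)^k \, W, \]
where $p_0 = UD$, $p_1 = udhh$ and $W = (UD\,ud)^\infty$. On the right,
\[ W = U (D\,ud\,U)^\infty \to U (U\,ud\,D)^\infty = u^5 d \, (DU\,ud)^\infty \to u^5 d \, W. \]
Hence $W \to (u^5 d)^\infty = [5,0]$, and $D (UD)^k W \to [4k+7, 0]$ by \eqref{eq:Right}.

On the left, we have $UD\,S \to UU\,S'$, $p_0 U \to U\,UD$ and $p_1 U \to U\,uDu$. So moving one $U$ to infinity replaces each $p_0$ by $UD$ and each $p_1$ by $uDu$. Moving all remaining factors $U$ to infinity, the nearest one first, gives $\lw{s}$. Altogether, the path
\[ \lw{s} \; S' \; [2HN_0 + 19, 0] \]
is valid.

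\paragraph{The Rounds.}
Suppose that our history has reached the entry point of frame $X_t$, clean and at level $0$, with core $S'$ and right word $[L,0]$, where $L = 2HN_t + 19$. This holds for $t = 0$. If $X_t$ is not the last term, we continue with the following round.

In stage 1, we make the flip and follow track $\sigma_t$, starting with the cycle that ends its slide. We stop in frame $Y_t$, at the base point given by property 4 of Lemma~\ref{lem:Frames}. Since $Y_t - X_t = N_{t+1}$, we have by \eqref{eq:Rate}
\[ y_0 = X_t H + \eta + 26, \qquad y_1 = Y_t H + \eta, \qquad c = 2H(N_{t+1} - N_t) - 37. \]

In stages 2--4, we follow the flight of frame $Y_t$. It is supported in that frame, and leaves it at level $0$. Relative to the start of that frame, its altitude is always positive, while all later frames have negative altitude. So it is supported forever. Its crossings gain heights $2$ and $3$ alternately, $62$ in total. After them, its base points have all sufficiently large heights congruent to $y_1 + 20 + 62$ modulo $4$. We can thus end stage 3 at height $y_2 - 4$, where
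\[ y_2 = X_{t+1} H + \eta + 26. \]
Since $N_{t+1} \geq 2$, this is well after the last crossing.

Stage 4 ends at height $y_2$, strictly above the stream. The entry point of frame $X_{t+1}$ has the same height, so it has a larger index. In stage 5, we tick until we reach it. These steps are supported, as the stream has height at most $y_2$ up to that point.

All three expressions in \eqref{eq:Round} are equal to $2HN_{t+1} - 18$. By Lemma~\ref{lem:Round}, the right word performs the round and becomes $[2HN_{t+1} + 19, 0]$. This completes the induction. The history is proper and its route is supported, so by Lemma~\ref{lem:Steering} the left word performs it too. By Lemma~\ref{lem:Valid}, all paths along the history are valid.

\paragraph{Halting.}
If $\M$ halts, the history reaches the entry point of a frame $\mathrm{Halt}$. We continue it with a flip, reactions 1--3, a flip, and reaction 13. This is proper, and its steps have the bits $100$, so the route lies on the stream. It makes four takes on the right, where $r \geq 19$. We obtain a valid path that contains $h^{10}$, so $1^{11}$ occurs in the orbit of $x$.

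If $\M$ does not halt, the history contains infinitely many ticks. In each tick, a $U$ is moved through the whole left word and a $D$ through the whole right word. So a rule is applied within a bounded distance of every column. As paths are $1$-Lipschitz, they tend to infinity in every column. Thus every cell of the spacetime diagram is strictly below some valid path, and $1^9$ never occurs. \qed
\end{proof}

The word $w_\M$ has finitely many cyclic shifts, so for a universal $\M$, at least one of them gives an undecidable problem by itself.

\begin{corollary}
There is a fixed word $w$ for which it is undecidable, given $k$, whether $1^9$ occurs in the Rule~54 orbit of the configuration \eqref{eq:Initial}.
\end{corollary}

\section{Final remarks}

The whole computation is visible in the spacetime diagram. At the start of round $t$, the distance from the core to the nearest stationary particle on the right is $H(X_t - X_{t-1})$ plus a constant, and the counters can be read from the prime factorization of $X_t$. However, the simulation is very slow. The number $k$ is exponential in the initial counter values, and the running time is exponential in the number of steps of the counter machine. Thus our proof gives no analogue of the result of \cite{NeWo06}.

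\begin{question}
Is it P-complete to compute the state of a cell after $t$ steps of Rule~54, given the $2t+1$ cells on which it depends?
\end{question}

As in \cite{Co04}, the program is stored in an infinite periodic background. The usual background of Rule~54 is ${}^\infty(0001)^\infty$, which contains no particles.

\begin{question}
Is Rule~54 Turing universal on configurations of the form ${}^\infty(0001) \, v \, (0001)^\infty$?
\end{question}

\end{document}
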